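\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\Cov}{\operatorname{cov}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\Graph}{\operatorname{graph}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\title{Short proofs for the Hausdorff dimension and variation\\ of fractional Wiener--Weierstrass bridges}
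\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schied and Zhang recently determined the Hausdorff dimension of the graph of a fractional Wiener--Weierstrass bridge, computed its critical power variation and $\Phi$-variation, and showed that its limiting variation coefficient has an absolutely continuous law when the Weierstrass mechanism dominates. We give short, self-contained proofs of these four theorems. The dimension formula follows, for all parameter values, from a lower bound on the variance of increments that holds for every pair of nearby points. This bound comes from one application of the Cauchy--Schwarz inequality and makes Cantor sets and compactness arguments unnecessary. In the critical case, a single correlation estimate controls both the mean and the variance of the power variation.
\end{abstract}

\noindent\textit{Keywords:} Fractional Wiener--Weierstrass bridge; Hausdorff dimension; $p^{\text{th}}$ variation; $\Phi$-variation; Gaussian process.

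\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 60G22, 60G15, 60G17, 28A80, 60F15.

\section{Introduction}\label{sec:intro}

Weierstrass-type functions $\sum_{n\ge0}\alpha^n\phi(b^nt)$, with $\phi$ periodic, are among the oldest models of rough trajectories. The Hausdorff dimension of their graphs is hard to compute. Hunt \cite{Hunt} obtained it after adding random phases, and the deterministic problem has been solved for analytic $\phi$ \cite{RenShen,Liu} and, for integer $b$, for $\phi\in C^r$ with $r>1$ \cite{LPTX}.

Schied and Zhang \cite{SZ24} took for $\phi$ a sample path of a fractional Brownian bridge $B$ with Hurst parameter $H$, a choice too rough for those theorems. The resulting Gaussian process,
\[
Y(t)=\sum_{n=0}^\infty\alpha^nB(\{b^nt\}),\qquad 0\le t\le1,
\]
is the \emph{fractional Wiener--Weierstrass bridge}. Its behavior depends on how $H$ compares with $K:=\min\{1,-\log_b\alpha\}$. The papers \cite{SZ24,SZ26a} raised the following questions, all of which were answered in \cite{SZ26b}.
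\begin{enumerate}
\item Does the graph of $Y$ have dimension $2-(H\wedge K)$ for all parameter values?
\item For $H>K$, is the $b$-adic $(1/K)$-variation of $Y$ a non-degenerate random variable?
\item For $H=K$, how fast does the $b$-adic $(1/H)$-variation diverge?
\item For $H=K$, which function $\Phi$ gives a finite and nonzero $b$-adic $\Phi$-variation?
\end{enumerate}
We reprove the four answers at full strength. The theorems are those of Schied and Zhang; our contribution consists of simpler proofs and the increment bound in Proposition~\ref{prop:lower}. No result of \cite{SZ24,SZ26a,SZ26b} is assumed in the proofs. The arguments compare with the earlier ones as follows.

\begin{itemize}
\item The dimension formula was proved in \cite{SZ26a} for $K>2H-1$ and completed in \cite{SZ26b}. The latter proof bounds increment variances from below on a family of Cantor sets. It argues by contradiction, using a diagonal subsequence, the Hardy--Littlewood--Sobolev inequality, and the injectivity of an embedding of function spaces. We use instead that the variance of a Wiener integral controls the average of its integrand over any interval (Lemma~\ref{lem:average}). The integrand of $Y(t)-Y(s)$ is a sum of nonnegative terms minus a small constant, so it suffices to keep one term. This gives the lower bound for all nearby $s,t$ and all parameters, and the energy method then applies to Lebesgue measure.

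\item For the second question we keep the convexity argument of \cite{SZ26b}. The increment bound supplies an explicit Gaussian direction and replaces the non-degeneracy result \cite[Lemma~3.1]{SZ24}. Tail estimates and differentiability are not needed.

\item For the third question we keep the second-moment method of \cite{SZ26b}. There, mean and variance require separate covariance estimates, with case distinctions at $H=1/2$ and $H=3/4$. Here both follow from Lemma~\ref{lem:correlation}, whose proof is the same for every $H$.

\item The fourth answer follows from the third by a two-sided inequality for $\Phi$. H\"older continuity takes the place of the exact modulus of continuity from \cite{SZ26a}.
\end{itemize}

Several ingredients have precedents. The observation that the integrand is large on a small interval appears in the proof of \cite[Lemma~3.1]{SZ24}, where it shows that a variance is nonzero, and again in \cite[Proposition~3.9]{SZ26b}. We make it quantitative. The closest deterministic result is the bi-H\"older Weierstrass embedding of Buczolich, K\"aenm\"aki, and Maga \cite{BKM}. They also let one scale dominate and bound the others from one side, by means of sawtooth generators with a steep rising edge. The interval in Lemma~\ref{lem:average} plays the role of that edge. The proof of that lemma is a version of the Fourier argument familiar from the theory of local nondeterminism; see \cite{Xiao}. Finally, the use of random digits comes from \cite{SchiedZZhang,SZ24}, and the coprimality observation in Lemma~\ref{lem:correlation} is taken from the proof of \cite[Lemma~3.3]{SZ26b}.

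The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The Appendix contains three elementary Gaussian estimates.

\section{Main results}\label{sec:main}

Let $W=(W(t))_{0\le t\le1}$ be a continuous fractional Brownian motion with Hurst parameter $H\in(0,1)$, normalized by $\E[(W(t)-W(s))^2]=|t-s|^{2H}$. Fix a function $\kappa:[0,1]\to[0,1]$ with $\kappa(0)=0$ and $\kappa(1)=1$ that is H\"older continuous of some order $\tau\in(H,1]$, and put
\[
B(t):=W(t)-\kappa(t)W(1),\qquad 0\le t\le1.
\]
We write $\{x\}$ for the fractional part of $x$ and $\|\cdot\|_2$ for the norm of $L^2(\Pp)$.

\begin{definition}[\cite{SZ24}]
Given $\alpha\in(0,1)$ and an integer $b\ge2$, the \emph{fractional Wiener--Weierstrass bridge} is
\begin{equation}\label{eq:Y}
Y(t):=\sum_{n=0}^\infty\alpha^nB(\{b^nt\}),\qquad 0\le t\le1.
\end{equation}
\end{definition}

Recall that $K=\min\{1,-\log_b\alpha\}$. In particular, $\alpha=b^{-K}$ whenever $K\le H$. The first theorem is \cite[Corollary~2.7]{SZ26b}, which contains the high-Hurst case \cite[Theorem~2.6]{SZ26b}.

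\begin{theorem}[Hausdorff dimension]\label{thm:dim}
For all $H$, $\alpha$, and $b$,
\[
\dimH\Graph(Y)=(2-H)\vee(2-K)\qquad\text{$\Pp$-a.s.}
\]
\end{theorem}

It rests on the following estimate.

\begin{proposition}\label{prop:lower}
There are $c>0$ and $\delta\in(0,1)$ such that
\[
\|Y(t)-Y(s)\|_2\ge c\,|t-s|^{H\wedge K}\qquad\text{for all $s,t\in[0,1]$ with $|t-s|\le\delta$.}
\]
\end{proposition}

For $H>K$, the outlook of \cite{SZ26a} asks for which pairs $(s,t)$ such a bound holds. Some restriction is necessary because $Y(0)=Y(1)$. The proposition shows that it is enough for $s$ and $t$ to be close.

We turn to the variation of $Y$. For $q>0$ and $t\in[0,1]$, let
\[
V_n^{(q)}(t):=\sum_{k=0}^{\floor{tb^n}-1}\big|Y((k+1)b^{-n})-Y(kb^{-n})\big|^q.
\]
For $H>K$, it was shown in \cite[Theorem~2.3]{SZ24} that $V_n^{(1/K)}(t)\to Vt$ for a random variable $V$. The next result is \cite[Theorem~2.1]{SZ26b}.

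\begin{theorem}[Law of the variation coefficient]\label{thm:V}
Suppose that $H>K$. The almost sure limit $V=\lim_nV_n^{(1/K)}(1)$ has finite moments of all orders, and its law is absolutely continuous.
\end{theorem}

The last two theorems are \cite[Theorems~2.2 and~2.3]{SZ26b}. With $N$ standard normal, let
\[
c_H:=\E\big[|N|^{1/H}\big]=\frac{2^{1/(2H)}\Gamma\big(\frac{H+1}{2H}\big)}{\sqrt\pi}.
\]

\begin{theorem}[Critical power variation]\label{thm:power}
Suppose that $H=K$. Almost surely, for all $t\in[0,1]$,
\[
\lim_{n\uparrow\infty}n^{-1/(2H)}\,V_n^{(1/H)}(t)=c_H\,t.
\]
\end{theorem}

\begin{theorem}[Critical $\Phi$-variation]\label{thm:phi}
Suppose that $H=K$. Let $\Phi:[0,\infty)\to[0,\infty)$ satisfy $\Phi(0)=0$ and $\Phi(x)=x^{1/H}(-\log x)^{-1/(2H)}$ for $0<x<1/e$. Almost surely, for all $t\in[0,1]$,
\[
\lim_{n\uparrow\infty}\sum_{k=0}^{\floor{tb^n}-1}\Phi\big(|Y((k+1)b^{-n})-Y(kb^{-n})|\big)=\frac{c_H\,t}{(-\log\alpha)^{1/(2H)}}.
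\]
\end{theorem}

As in \cite[Corollary~2.4]{SZ26b}, this identifies the roughness exponent in the critical case.

\begin{corollary}\label{cor:rough}
Suppose that $H=K$. Almost surely, for all $t\in(0,1]$, we have $V_n^{(q)}(t)\to\infty$ if $q\le1/H$ and $V_n^{(q)}(t)\to0$ if $q>1/H$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

For an interval $I$ with endpoints $u\le v$, we write $\Delta f(I):=f(v)-f(u)$, and we extend this notation additively to disjoint unions of intervals. The letter $C$ denotes a finite constant that may depend on the parameters and on fixed exponents, and may change from line to line. We begin with two simple observations.

First, since $\tau>H$, we have $\|\Delta B(I)\|_2\le C|I|^H$, and the paths of $B$ are a.s.\ H\"older continuous of every order $\beta<H$. As $B(0)=B(1)=0$, the same is true of $x\mapsto B(\{x\})$ on $[0,\infty)$. If also $\beta<K$, then $\sum_n(\alpha b^\beta)^n<\infty$. Estimating \eqref{eq:Y} term by term therefore shows that
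\begin{equation}\label{eq:holder}
\text{$Y$ is a.s.\ H\"older continuous of every order $\beta<H\wedge K$.}
\end{equation}

Second, for integers $r\ge1$ and $k\ge0$, let
\[
I_{r,k}:=\big[\{kb^{-r}\},\,\{kb^{-r}\}+b^{-r}\big]\subset[0,1].
\]
This interval depends only on $k$ modulo $b^r$. In \eqref{eq:Y}, the terms of index at least $n$ vanish on the grid $b^{-n}\mathbb Z$, and the term of index $n-r$ has increment $\alpha^{n-r}\Delta B(I_{r,k})$ over $I_{n,k}$. Hence
\begin{equation}\label{eq:increment}
\alpha^{-n}\Delta Y(I_{n,k})=\sum_{r=1}^n\alpha^{-r}\Delta B(I_{r,k}),\qquad 0\le k<b^n.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:lower} and Theorem~\ref{thm:dim}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $0\le s<t\le1$ and $h:=t-s$. For $n\ge0$, let $A_n$ be the arc of the circle $[0,1)$ that runs from $u=\{b^ns\}$ to $v=\{b^nt\}$. That is, $A_n=[u,v)$ if $u\le v$, and $A_n=[0,v)\cup[u,1)$ otherwise. Its length is $\{b^nh\}\le1\wedge b^nh$. Since $B(0)=B(1)$, in both cases
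\[
B(v)-B(u)=\Delta B(A_n)=\Delta W(A_n)-\Delta\kappa(A_n)W(1).
\]
Thus $Y(t)-Y(s)$ is the $L^2$-limit, as $M\uparrow\infty$, of the Wiener integrals $\int_0^1f_M\dd W$ of the step functions
\[
f_M:=\sum_{n=0}^M\alpha^n\one_{A_n}-\sum_{n=0}^M\alpha^n\Delta\kappa(A_n).
\]
If $L$ is twice the H\"older constant of $\kappa$, the second sum is bounded in absolute value by
\[
a(h):=L\sum_{n=0}^\infty\alpha^n(1\wedge b^nh)^\tau.
\]
Take any $m\ge0$ with $b^mh<1$. Then $A_m$ contains an interval $I$ of length $b^mh/2$, and $f_M\ge\alpha^m-a(h)$ on $I$ for all $M\ge m$. Lemma~\ref{lem:average} now yields, with $c_1:=2^{-H}c_0$,
\begin{equation}\label{eq:key}
\|Y(t)-Y(s)\|_2\ge c_1(b^mh)^H\big(\alpha^m-a(h)\big).
\end{equation}
It remains to choose $m$.

If $H\le K$, take $m=0$. Since $a(h)\to0$ as $h\downarrow0$, the right-hand side of \eqref{eq:key} is at least $c_1h^H/2$ for all small $h$.

If $K<H$, then $\alpha=b^{-K}$ and $K<\tau$. Summing two geometric series gives
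\[
a(h)=Lh^K\sum_{n=0}^\infty\min\big\{(b^nh)^{\tau-K},(b^nh)^{-K}\big\}\le L'h^K,
\]
where $L'>0$ does not depend on $h$. Define $\delta\in(0,1)$ by $\delta^{-K}=L'+1$. For $h\le\delta$, choose $m\ge0$ with $\delta/b<b^mh\le\delta$. Then $\alpha^m=h^K(b^mh)^{-K}\ge(L'+1)h^K$, so the right-hand side of \eqref{eq:key} is at least $c_1(\delta/b)^Hh^K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Put $\gamma:=H\wedge K$. The graph of a $\beta$-H\"older function has dimension at most $2-\beta$ \cite[Section~11.1]{Falconer}, so \eqref{eq:holder} gives the upper bound $2-\gamma$.

For the lower bound, let $1<d<2-\gamma$ and $0<h=|t-s|\le\delta$. By Proposition~\ref{prop:lower}, the Gaussian variable $Y(t)-Y(s)$ has a density bounded by $Ch^{-\gamma}$. Therefore
\[
\E\Big[\big(h^2+|Y(t)-Y(s)|^2\big)^{-d/2}\Big]\le Ch^{-\gamma}\int_\R(h^2+y^2)^{-d/2}\dd y\le Ch^{1-d-\gamma}.
\]
Since $1-d-\gamma>-1$, this is integrable over $(s,t)\in[0,\delta]^2$. Hence the image $\nu$ of Lebesgue measure on $[0,\delta]$ under $t\mapsto(t,Y(t))$ satisfies $\iint|z-z'|^{-d}\,\nu(\mathrm dz)\,\nu(\mathrm dz')<\infty$ a.s. A set carrying a nonzero finite measure with this property has dimension at least $d$ \cite[Theorem~4.13]{Falconer}. Now let $d\uparrow2-\gamma$ along a sequence.
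\end{proof}

\subsection{Proof of Theorem~\ref{thm:V}}

Here $H>K$. Put $p:=1/K>1$, so that $\alpha^p=1/b$. Equip the compact space $\mathcal U:=\{0,\dots,b-1\}^{\mathbb N}$ with the uniform product measure $\mu$, and let $k_n(u):=\sum_{i=1}^nu_ib^{i-1}$. Then $k_n$ is uniform on $\{0,\dots,b^n-1\}$, and $k_n\equiv k_r$ modulo $b^r$ for $r\le n$. By \eqref{eq:increment},
\[
V_n^{(p)}(1)=\int|Z_n|^p\dd\mu,\qquad\text{where}\quad Z_n(u):=\sum_{r=1}^nb^{rK}\Delta B(I_{r,k_r(u)}).
\]
The $r$-th summand depends on finitely many digits of $u$. Its $L^2$-norm is at most $Cb^{(K-H)r}$, and for fixed $\beta\in(K,H)$ its absolute value is a.s.\ at most $C(\omega)b^{(K-\beta)r}$. So $Z_n$ converges uniformly in $u$, both a.s.\ and in $L^2(\Pp)$. The limit $Z$ is a centered Gaussian process that is continuous in both senses and has bounded variance. It follows that $V=\int|Z|^p\dd\mu$, and Jensen's inequality gives
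\[
\E[V^q]\le\sup_{u\in\mathcal U}\E\big[|Z(u)|^{pq}\big]<\infty\qquad\text{for all }q\ge1.
\]

For the zero sequence $o\in\mathcal U$ we have $Z_n(o)=b^{nK}(Y(b^{-n})-Y(0))$, so $\|Z(o)\|_2>0$ by Proposition~\ref{prop:lower}. Let
\[
N:=\frac{Z(o)}{\|Z(o)\|_2},\qquad e(u):=\E[NZ(u)],\qquad Z'(u):=Z(u)-e(u)N.
\]
Then $N$ is standard normal and independent of $Z'$, and
\[
V=g(N)\qquad\text{for}\qquad g(x):=\int|Z'(u)+e(u)x|^p\,\mu(\mathrm du).
\]
The function $e$ is continuous with $e(o)>0$, so $\mu(e\ne0)>0$. As $p>1$, this makes $g$ strictly convex. A strictly convex function has at most one minimizer, and it has a Lipschitz inverse on every compact interval that avoids this point. Hence $g^{-1}(A)$ is a Lebesgue null set whenever the Borel set $A$ is. Since $g$ depends only on $Z'$, we obtain $\Pp(V\in A\mid Z')=0$ and thus $\Pp(V\in A)=0$.\qed

\subsection{Proof of Theorem~\ref{thm:power}}

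From now on $H=K$. Put $p:=1/H>1$, so that again $\alpha^p=1/b$. Define
\[
G_{n,k}:=\sum_{r=1}^nb^{rH}\Delta W(I_{r,k}),\qquad \Sigma_n(k,l):=\Cov(G_{n,k},G_{n,l}).
\]
Let $R$ and $R'$ be independent and uniform on $\{0,\dots,b^n-1\}$, defined on an auxiliary probability space with expectation $\E_R$. Each $G_{n,k}$ is a sum of $n$ standard normal variables. The following lemma says that, on average over the indices, all correlations between these variables add up to a bounded amount.

\begin{lemma}\label{lem:correlation}
For every $q\ge1$, both $\E_R\big[|\Sigma_n(R,R)-n|^q\big]$ and $\E_R\big[|\Sigma_n(R,R')|^q\big]$ are bounded in $n$.
\end{lemma}

\begin{proof}
We have $\Sigma_n(k,l)=\sum_{r,s=1}^n\rho_{r,s}(k,l)$, where $\rho_{r,s}(k,l)$ is the correlation of $\Delta W(I_{r,k})$ and $\Delta W(I_{s,l})$. Note that $\rho_{r,r}(k,k)=1$ and $\rho_{r,s}(k,l)=\rho_{s,r}(l,k)$.

Let $r\le s\le n$. The left endpoint of $I_{s,l}$ minus that of $I_{r,k}$ equals $jb^{-s}$ for an integer $j$ with
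\[
|j|<b^s,\qquad j\equiv l-b^{s-r}k\pmod{b^s}.
\]
In terms of the function $F=F_{b^{-r}}$ from Lemma~\ref{lem:variation},
\[
\rho_{r,s}(k,l)=b^{(r+s)H}\big(F((j+1)b^{-s})-F(jb^{-s})\big).
\]
Suppose that $(k,l)=(R,R')$, or that $(k,l)=(R,R)$ and $r<s$. In both cases $j$ is uniform modulo $b^s$; in the second case this holds because $1-b^{s-r}$ is coprime to $b$. So $j$ takes each value with probability at most $b^{-s}$, and Lemma~\ref{lem:variation} gives
\[
\E_R\big[|\rho_{r,s}(k,l)|\big]\le b^{(r+s)H}\cdot b^{-s}\cdot9b^{-rH}=9b^{-(1-H)s}.
\]
Since $|\rho_{r,s}|\le1$, the same bound holds for $\E_R[|\rho_{r,s}(k,l)|^q]$. By Minkowski's inequality, the $L^q$-norms of $\Sigma_n(R,R)-n$ and $\Sigma_n(R,R')$ are at most $18\sum_{s\ge1}s\,b^{-(1-H)s/q}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let
\[
S_n(t):=b^{-n}\sum_{k=0}^{\floor{tb^n}-1}\big|n^{-1/2}G_{n,k}\big|^p,\qquad v_n(k):=\frac{\Sigma_n(k,k)}n.
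\]
By Lemma~\ref{lem:correlation}, all moments of $|v_n(R)-1|$ tend to zero. Since $|x^{p/2}-1|\le C(|x-1|+|x-1|^p)$ for $x\ge0$, it follows that
\[
\E[S_n(t)]=c_H\,\E_R\big[v_n(R)^{p/2}\one_{\{R<\floor{tb^n}\}}\big]\longrightarrow c_Ht.
\]
With $\theta:=p\wedge2$, Lemma~\ref{lem:hermite}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:correlation} give
\[
\Var(S_n(t))\le Cn^{-\theta}\,\E_R\Big[|\Sigma_n(R,R')|^\theta\big(v_n(R)v_n(R')\big)^{(p-\theta)/2}\Big]\le Cn^{-\theta}.
\]
This is summable because $\theta>1$. By Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ $S_n(t)\to c_Ht$ for all rational $t$. Since $S_n$ is nondecreasing, the convergence extends to all $t\in[0,1]$.

Finally, by \eqref{eq:increment} and the H\"older continuity of $\kappa$,
\[
\big|\alpha^{-n}\Delta Y(I_{n,k})-G_{n,k}\big|\le|W(1)|\sum_{r=1}^nb^{rH}|\Delta\kappa(I_{r,k})|\le C|W(1)|.
\]
As $\alpha^{np}=b^{-n}$, Minkowski's inequality shows that the $p$-th roots of $n^{-p/2}V_n^{(p)}(t)$ and $S_n(t)$ differ by at most $C|W(1)|n^{-1/2}$, which tends to zero.
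\end{proof}

\subsection{Proof of Theorem~\ref{thm:phi} and Corollary~\ref{cor:rough}}

Put $\lambda:=-\log\alpha$ and fix $\varepsilon\in(0,1)$. By \eqref{eq:holder} and $\alpha=b^{-H}$, a.s.\ for all large $n$,
\begin{equation}\label{eq:max}
\max_{0\le k<b^n}|\Delta Y(I_{n,k})|\le\alpha^{(1-\varepsilon)n}<1/e.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
For $0\le x\le\alpha^{(1-\varepsilon)n}<1/e$, we have
\[
\frac{x^p-b^{-n}}{(\lambda n)^{p/2}}\le\Phi(x)\le\frac{x^p}{((1-\varepsilon)\lambda n)^{p/2}}.
\]
Indeed, the upper bound holds because $-\log x\ge(1-\varepsilon)\lambda n$. The lower bound follows from $-\log x\le\lambda n$ if $x\ge\alpha^n$, and its left-hand side is negative otherwise. By \eqref{eq:max}, for large $n$ the sum in the theorem therefore lies between
\[
\frac{V_n^{(p)}(t)-1}{(\lambda n)^{p/2}}\qquad\text{and}\qquad\frac{V_n^{(p)}(t)}{((1-\varepsilon)\lambda n)^{p/2}}.
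\]
Apply Theorem~\ref{thm:power} and let $\varepsilon\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rough}]
For large $n$, \eqref{eq:max} gives $V_n^{(q)}(t)\ge V_n^{(p)}(t)$ if $q\le p$, and $V_n^{(q)}(t)\le\alpha^{(1-\varepsilon)(q-p)n}V_n^{(p)}(t)$ if $q>p$. Both claims follow, since $V_n^{(p)}(t)\sim c_Htn^{p/2}$.
\end{proof}

\appendix
\section{Appendix}

For a step function $f=\sum_ia_i\one_{J_i}$ on $[0,1]$, the Wiener integral is the finite sum $\int_0^1f\dd W=\sum_ia_i\Delta W(J_i)$. For $H\le1/2$, the next lemma follows from the Hardy--Littlewood inequality $\|\int_0^1f\dd W\|_2\ge c\|f\|_{L^{1/H}}$ used in \cite{SZ26a}. That inequality is reversed for $H>1/2$, but its consequence for intervals remains true.

\begin{lemma}\label{lem:average}
For every $H\in(0,1)$ there is $c_0>0$ such that, for all real step functions $f$ on $[0,1]$ and all intervals $I\subset[0,1]$ of positive length,
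\[
\Big\|\int_0^1f\dd W\Big\|_2\ge c_0\,|I|^H\,\Big|\frac1{|I|}\int_If(x)\dd x\Big|.
\]
\end{lemma}

\begin{proof}
Let $\widehat f(\xi):=\int_0^1e^{ix\xi}f(x)\dd x$ and, for $\eta\in(0,1)$,
\[
Q_\eta(f):=\int_\R|\widehat f(\xi)|^2|\xi|^{1-2\eta}\dd\xi.
\]
For an interval $J$ we have $|\widehat{\one_J}(\xi)|=2|\sin(|J|\xi/2)|/|\xi|$. A change of variables thus gives $Q_\eta(\one_J)=q_\eta|J|^{2\eta}$ with $q_\eta\in(0,\infty)$. So the quadratic forms $Q_H(f)$ and $q_H\|\int_0^1f\dd W\|_2^2$ agree on indicators of intervals. By polarization, their bilinear forms agree on all pairs $(\one_{[0,u]},\one_{[0,v]})$, and hence on all step functions. Plancherel's theorem and the Cauchy--Schwarz inequality now yield
\[
2\pi\Big|\int_If(x)\dd x\Big|\le Q_H(f)^{1/2}\,Q_{1-H}(\one_I)^{1/2}=\sqrt{q_Hq_{1-H}}\;|I|^{1-H}\Big\|\int_0^1f\dd W\Big\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:variation}
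For $0<\ell\le1$, let $F_\ell(x):=\frac12(|x|^{2H}-|x-\ell|^{2H})$. Whenever the four time points lie in $[0,1]$,
\[
\Cov\big(W(u+\ell)-W(u),\,W(u+y)-W(u+x)\big)=F_\ell(y)-F_\ell(x).
\]
Moreover, the total variation of $F_\ell$ on $[-1,1]$ is at most $9\ell^H$.
\end{lemma}

\begin{proof}
The identity is the covariance formula for fractional Brownian increments. For $|x|\le1$,
\[
|F_\ell(x)|=\tfrac12\big(|x|^H+|x-\ell|^H\big)\,\big||x|^H-|x-\ell|^H\big|\le\tfrac32\ell^H.
\]
Differentiation shows that $F_\ell$ is monotone on each of $[-1,0]$, $[0,\ell]$, and $[\ell,1]$. Each of these intervals therefore contributes at most $3\ell^H$ to the total variation.
\end{proof}

The last lemma is a standard estimate, which also appears as \cite[Lemma~3.5]{SZ26b}.

\begin{lemma}\label{lem:hermite}
Let $p>1$ and $\theta:=p\wedge2$. There is a constant $C$ such that all centered, jointly Gaussian $X,X'$ with standard deviations $\sigma,\sigma'$ satisfy
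\[
\big|\Cov(|X|^p,|X'|^p)\big|\le C\,|\Cov(X,X')|^\theta\,(\sigma\sigma')^{p-\theta}.
\]
\end{lemma}

\begin{proof}
The left-hand side vanishes if $\sigma\sigma'=0$, so by homogeneity we may assume $\sigma=\sigma'=1$. Put $\rho:=\Cov(X,X')$. The orthonormal Hermite polynomials $h_j$ satisfy $\E[h_i(X)h_j(X')]=\rho^j\one_{\{i=j\}}$. In the expansion $|x|^p=\sum_ja_jh_j(x)$, only even $j$ occur. Hence
\[
0\le\Cov(|X|^p,|X'|^p)=\sum_{j\ge1}a_{2j}^2\rho^{2j}\le\rho^2\,\E\big[|X|^{2p}\big]\le C|\rho|^\theta.\qedhere
\]
\end{proof}

\end{document}
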